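# A Berry–Esseen theorem on path space for mean-field jump-diffusions with a common factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Kira and Saha proved a central limit theorem, without a rate, for square-integrable path functionals of weakly interacting jump-diffusions with a common factor. We show, under weaker hypotheses, that these systems satisfy a Berry–Esseen inequality of the same form as independent random vectors. The inequality holds conditionally on the common noise, for all convex sets, and simultaneously for all square-integrable path functionals. With three moments it gives the optimal rate $N^{-1/2}$.

## 1. Introduction

**Known results.** Central limit theorems for measurable functionals of whole trajectories go back to Sznitman [20] and Shiga–Tanaka [19]. Budhiraja, Kira and Saha [4, Theorem 2.4] allowed nonlinear interaction and a common factor driven by the empirical measure. The limit is then a Gaussian mixture. A multi-type version is in [5]. Distribution-valued fluctuations with common noise are treated in [16, 9] and recently by Autran [1], who allows a measure-dependent rate of common jumps. These central limit theorems are qualitative.

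In continuous time, the rates known to me concern smooth functions of the state at one time, without common noise.

- Duerinckx [11] obtained $N^{-1/2}$ in Kolmogorov distance for smooth Vlasov dynamics.
- Bernou–Duerinckx [2] and Bourguin–Spiliopoulos [3] obtained rates that are uniform in time for smooth diffusions. The rate in [3] is $N^{-1/2}$ in Wasserstein distance, for $C_b^7$ test functions.
- For kinetic diffusions with non-smooth, possibly singular kernels, Hao, Zhang and Zhao [14, Theorem 4.12] obtained $N^{-1/6}$ for the joint distribution function of finitely many $C_c^\infty$ statistics.

For discrete-time models there is a Berry–Esseen theorem of Del Moral and Tindel [8].

**What is new.** Theorem 2 below gives the following.

1. The optimal rate $N^{-1/2}$ holds over convex sets for vector-valued path functionals that are merely measurable and have three moments. There is a Lindeberg-type bound when only two moments exist.
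2. The bound is conditional on the common noise. Its random constant does not depend on the functional and has bounded moments of all orders, so unconditional rates follow.
3. The hypotheses are weaker than in [4]. The jump rate of the factor may depend on the factor and on the empirical measure. The common Brownian motion may act on the particles directly. The interaction need only be measurable in the particle's state. Taylor remainders are controlled in total variation, rather than by finitely many test functions.

To my knowledge, item 1 is new even without jumps or common noise. For bounded kernels it improves the exponent $1/6$ of [14] to $1/2$. We do not treat unbounded interaction kernels or uniformity in time.

**Method.** As in [20, 19, 4], we expand a Girsanov density as a degenerate $U$-statistic. We make this expansion quantitative in Sections 3–5. Section 6 then proves a general Berry–Esseen theorem for product measures tilted by such a statistic. It assumes moment bounds on the logarithm of the density only, which is why every finite time horizon is allowed.

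## 2. Model and main theorem

Fix $T<\infty$. Write $\varepsilon=N^{-1/2}$ and $\|\nu-\nu'\|=\sup_{|f|\le1}|\langle f,\nu-\nu'\rangle|$. The particles $Z^1,\dots,Z^N\in\mathbb R^d$, their empirical measure $\mu^N_t$, and the factor $U\in\mathbb R^m$ satisfy

$$dZ^i_t=b(Z^i_t)dt+\sigma(Z^i_t)\big[\beta(Z^i_t,U_t,\mu^N_t)dt+dB^i_t\big]+\varsigma(Z^i_t)dB^0_t+\int_J \jmath(Z^i_{t-},z)\,\mathsf N^i(dt,dz),\tag{1}$$

$$dU_t=b_0(U_t,\mu^N_t)dt+\sigma_0(U_t,\mu^N_t)dB^0_t+\int_{\mathbb R^m\times\mathbb R_+} z\,1_{\{v\le\lambda_0(U_{t-},\mu^N_{t-},z)\}}\mathsf N^0(dt,dz,dv).\tag{2}$$

Here $B^0,B^1,\dots,B^N$ are independent Brownian motions, and $B^i$ has dimension $r$ for $i\ge1$. The Poisson measure $\mathsf N^0$ has intensity $dt\,\gamma_0(dz)\,dv$. For $i\ge1$, the point process $\mathsf N^i$ has marks in a Polish space $J$ and compensator $\lambda(Z^i_{t-},U_{t-},\mu^N_{t-},z)\gamma(dz)dt$. No two of the point processes have an atom at the same time. The initial values are independent, and the $Z^i_0$ have a common law $\mu_0$. The **common noise** is $\omega=(U_0,B^0,\mathsf N^0)$, with law $P_0$.

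Call $F:\mathbb R^m\times\mathcal P(\mathbb R^d)\to\mathbb R$ **$L$-regular** if there are Borel maps $\partial F(y,\nu)\in\mathbb R^m$ and $DF(y,\nu)(x)\in\mathbb R$ such that $|F|,|\partial F|,|DF|\le L$, $\langle DF(y,\nu),\nu\rangle=0$, and

$$\big|F(y',\nu')-F(y,\nu)-\partial F(y,\nu)(y'-y)-\langle DF(y,\nu),\nu'\rangle\big|\le L\big(|y'-y|+\|\nu'-\nu\|\big)^2.\tag{3}$$

Our assumptions are the following, for some $L\ge1$.

**(A1)** The maps $b,\sigma,\varsigma$ are Lipschitz and $\jmath$ is Borel. The measures $\gamma,\gamma_0$ are finite, and $\int|z|\gamma_0(dz)<\infty$. Also $\lambda\ge1/L$ and $\lambda_0\ge0$.

**(A2)** Each component of $\beta,\lambda,b_0,\sigma_0,\lambda_0$ is $L$-regular in $(y,\nu)$ for every value of its other arguments. These maps and their derivatives are jointly Borel.

The hypotheses of [4, Theorem 2.4] imply (A1)–(A2). To see this, take $b=0$, $\varsigma=0$, $\sigma=[I,\tilde\sigma]$ and $\jmath(x,z)=z$, and let $\beta$ be their drift padded with zeros. Their remainder bounds imply (3), because $|\langle f,\nu'-\nu\rangle|\le\|\nu'-\nu\|$ for $|f|\le1$.

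The inclusion is strict. For instance, $\iint e^{-|x-x'|^2}\nu(dx)\nu(dx')$ is regular, but its remainder is positive whenever $\nu'\ne\nu$, so finitely many test functions cannot control it. Moreover, $\sigma$ may be degenerate and $\jmath$ may vanish. This covers kinetic models, and default models in which a firm defaults only once.

### The limit

Let $E$ be the space of triples $\xi=(x_0,B,\mathsf N)$. Under the measure $\alpha^0$, these are independent: $x_0\sim\mu_0$, $B$ is Brownian, and $\mathsf N$ is Poisson with intensity $dt\,\gamma(dz)$. Let $X=X(\omega,\xi)$ be the strong solution of (1) with $\beta=0$. For an adapted càdlàg pair $(y,\nu)$, let $\mathcal D[y,\nu](\xi)$ be the stochastic exponential of

$$\int\beta\cdot dB+\iint(\lambda-1)\big(\mathsf N(dt,dz)-\gamma(dz)dt\big),$$

with coefficients evaluated at $(X_{t-},y_{t-},\nu_{t-})$. On $E^N$ put $X^i=X(\omega,\xi^i)$. From now on $\mu^N$ is the empirical measure of the $X^i$, and $U$ solves (2) with this $\mu^N$.

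**Lemma 1.** (i) The system (1)–(2) has a weak solution. For every weak solution, $(\omega,Z^1,\dots,Z^N)$ has the law of $(\omega,X^1,\dots,X^N)$ under

$$Q^N=\prod_{i=1}^N\mathcal D_T[U,\mu^N](\xi^i)\cdot P_0\otimes(\alpha^0)^{\otimes N}.$$

(ii) There is a unique pair $(Y,\mu)$, adapted to the common noise, such that $Y_0=U_0$, $Y$ solves (2) with $\mu$ in place of $\mu^N$, and $\mu_t$ is the law of $X_t$ under $\alpha_\omega:=\mathcal D_T[Y,\mu]\alpha^0$.

*Proof.* (i) Regular functions are Lipschitz for $|y|+\|\nu\|$, and only finitely many atoms of $\mathsf N^0$ have $v\le L$. So (2) has a unique strong solution given the $X^i$. Girsanov's theorem now gives existence.

Conversely, take a weak solution. Since $\beta,\lambda,1/\lambda$ are bounded, an equivalent change of measure turns $B^i+\int\beta\,dt$ and $\mathsf N^i$ into independent Brownian motions and Poisson measures, independent of $\omega$ and the initial values. Pathwise uniqueness identifies $Z^i$ with $X^i$, and the density of the original measure is the displayed product.

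(ii) We use a standard contraction; compare [13, 17]. Consider adapted pairs $(y,D)$, where $y$ is a càdlàg function of $\omega$ with $y_0=U_0$ and $\mathbb E\sup_t|y_t-U_0|<\infty$, and $D(\omega,\cdot)$ is a nonnegative $\alpha^0$-martingale starting at $1$. Let $\nu_t$ be the law of $X_t$ under $D_t\alpha^0$. Map $(y,D)$ to the pair formed by the integrated right side of (2) at $(y,\nu)$ and by $\mathcal D[y,\nu]$.

On $[0,t]$ use the complete metric $\mathbb E\rho_t$, where $\rho_t=\sup_{s\le t}|y_s-y_s'|+\alpha^0|D_t-D_t'|$. Note that $\|\nu_s-\nu'_s\|\le\rho_t$ for $s\le t$. If two inputs agree up to $t_0$, their images are at distance at most $C\sqrt{t-t_0}\,\mathbb E\rho_t$. For the first component this follows from Davis' inequality and compensation of $\mathsf N^0$. For the second it follows from Pinsker's inequality, since the relative entropy at fixed $\omega$ is at most $C(t-t_0)\rho_t^2$. Apply Banach's theorem on successive short intervals. ∎

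Thus $X$ under $\alpha_\omega$ is the limit particle conditioned on $\omega$.

### The covariance

Let $\mathsf Z=\{1,\dots,r\}\sqcup J$.

- For $z\in\{1,\dots,r\}$, put $\theta(x,y,\nu,z)=\beta_z(x,y,\nu)$ and $\vartheta_{t,z}(\xi)=1$.
- For $z\in J$, put $\theta=\lambda$ and $\vartheta_{t,z}(\xi)=\lambda(X_{t-},Y_{t-},\mu_{t-},z)$.

Let $\pi(\xi)$ be the measure $\vartheta_{t,z}\,dt\otimes(\text{counting}\oplus\gamma)$ on $[0,T]\times\mathsf Z$. It is dominated by a deterministic finite measure. Let $M(\xi)$ be the martingale noise under $\alpha_\omega$, made up of $B-\int\beta(X_t,Y_t,\mu_t)dt$ and the compensated $\mathsf N$. For predictable $f(t,z)$, the martingale $\int f\,dM$ has predictable bracket $\int f^2d\pi$.

Below, all derivatives are taken at $(Y_{t-},\mu_{t-})$. The response of the factor to one particle is the solution $h_t(\xi)$ of

$$dh_t=\big[\partial b_0\,h_t+Db_0(X_{t-})\big]dt+\sum_l\big[\partial\sigma_0^l\,h_t+D\sigma_0^l(X_{t-})\big]dB^{0,l}_t,\qquad h_0=0,\tag{4}$$

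where the $\sigma_0^l$ are the columns of $\sigma_0$. With $F=\theta(X_{t-}(\xi),\cdot,\cdot,z)$, set

$$k_{t,z}(\xi,\xi')=\frac{DF(X_{t-}(\xi'))+\partial F\,h_t(\xi')}{\vartheta_{t,z}(\xi)},\qquad a(\xi,\xi')=\int k(\xi,\xi')\,dM(\xi).$$

Define $A_\omega g(\xi')=\int g(\xi)a(\xi,\xi')\alpha_\omega(d\xi)$ on $L^2(\alpha_\omega)$. This is the operator of [4]. Lemma 6 shows that $I-A_\omega$ is invertible.

Let $\varphi$ be a Borel $\mathbb R^n$-valued function of the path, with $\varphi(X)\in L^2(\alpha_\omega)$. Put $\bar\varphi=\varphi(X)-\alpha_\omega(\varphi(X))$ and

$$W_N(\varphi)=\frac1{\sqrt N}\sum_{i=1}^N\big[\varphi(Z^i)-\alpha_\omega(\varphi(X))\big],\qquad 
\Sigma_\omega(\varphi)_{ll'}=\big\langle(I-A_\omega)^{-1}\bar\varphi_l,(I-A_\omega)^{-1}\bar\varphi_{l'}\big\rangle.$$

Let $\hat\varphi=\alpha_\omega(\bar\varphi\bar\varphi^\top)^{-1/2}\bar\varphi$, using the pseudo-inverse if the matrix is singular. Write $d_c(\nu,\nu')$ for the supremum of $|\nu(A)-\nu'(A)|$ over convex Borel sets $A$, and $d_{BL}$ for the bounded-Lipschitz distance.

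**Theorem 2.** Assume (A1)–(A2) and fix $n\ge1$. There are nonnegative random variables $\Lambda_N(\omega)$ and $\Xi_N(\omega)$ with

$$\sup_N\mathbb E\Lambda_N^p<\infty\quad\text{for all }p<\infty,\qquad \mathbb E\,\Xi_N\le CN^{-1/2},$$

such that the following holds for almost every $\omega$, simultaneously for all $N$ and all $\varphi$ with $\varphi(X)\in L^2(\alpha_\omega;\mathbb R^n)$:

$$d_c\Big(\mathrm{Law}(W_N(\varphi)\mid\omega),\ \mathcal N(0,\Sigma_\omega(\varphi))\Big)\le\Lambda_N\,\alpha_\omega\Big(|\hat\varphi|^2\min\Big\{1,\frac{|\hat\varphi|}{\sqrt N}\Big\}\Big)+\Xi_N.\tag{5}$$

For real $\varphi$ with $|\varphi|\le1$, we also have

$$d_{BL}\Big(\mathrm{Law}(W_N(\varphi)\mid\omega),\ \mathcal N(0,\Sigma_\omega(\varphi))\Big)\le\Lambda_NN^{-1/2}+2\Xi_N.\tag{6}$$

If $\lambda_0$ does not depend on $(y,\nu)$, as in [4], then $\Xi_N=0$.

**Corollary.** Let $\Gamma_\varphi=\int\mathcal N(0,\Sigma_\omega(\varphi))P_0(d\omega)$, where $\varphi(X)\in L^2(\alpha_\omega)$ almost surely.

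1. We have $d_c(\mathrm{Law}\,W_N(\varphi),\Gamma_\varphi)\to0$. This contains [4, Theorem 2.4].
2. If $\alpha_\omega(|\hat\varphi|^{2+\delta})\in L^s(P_0)$ for some $\delta\in(0,1]$ and $s>1$, this distance is $O(N^{-\delta/2})$.
3. Uniformly over all real Borel $\varphi$ with $|\varphi|\le1$, we have $d_{BL}(\mathrm{Law}\,W_N(\varphi),\Gamma_\varphi)\le CN^{-1/2}$.

These follow by integrating (5) and (6) and using Hölder's inequality. For the first, the factor multiplying $\Lambda_N$ in (5) is at most $n$ and tends to zero almost surely.

**The rate is optimal.** Let $\varphi$ be an indicator with $0<\alpha_\omega(\varphi(X))<1$. Given $\omega$, the variable $W_N(\varphi)$ lies in a translate of $N^{-1/2}\mathbb Z$, while $\Sigma_\omega(\varphi)>0$. So the left side of (5) is at least $c(\omega,\varphi)N^{-1/2}$.

**The coefficient $\sigma$ cannot be allowed to depend on the factor.** Take $dZ^i=(2+\tanh U)dB^i$ and $dU=\langle\sin,\mu^N\rangle dt$, with $U_0=0$ and standard normal $Z^i_0$. Then $Y\equiv0$, but almost surely $U\not\equiv0$. If $\varphi$ is the indicator that the quadratic variation of the path is identically $4t$, then $W_N(\varphi)=-\sqrt N$.

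## 3. Sampling a regular function

Constants $C$ never depend on $N$ or $\omega$. They depend on the exponent $p$ only when written $C_p$.

For martingale differences and $p\ge2$, Rio's inequality [18, Theorem 2.1] gives $\|\sum d_j\|_p^2\le p\sum\|d_j\|_p^2$. We use two consequences for i.i.d. variables $\xi^1,\dots,\xi^N$.

First, if $G^{(j)}$ denotes $G(\xi^1,\dots,\xi^N)$ with $\xi^j$ resampled, the Doob decomposition gives

$$\|G-\mathbb EG\|_p^2\le p\sum_j\|G-G^{(j)}\|_p^2.\tag{7}$$

Second, if $G$ is centred in each of its $s$ arguments, then

$$\Big\|\sum_{i_1,\dots,i_s\text{ distinct}}G(\xi^{i_1},\dots,\xi^{i_s})\Big\|_p\le s!\,(pN)^{s/2}\|G\|_p.\tag{8}$$

To get (8), fix an ordering of the indices and apply Rio's inequality $s$ times.

Call a random variable $e$ **small** if $\|e\|_p\le C\sqrt{p/N}$ for all $p\ge2$. An empirical measure need not converge in total variation, so the next lemma is not immediate from (3).

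**Lemma 3.** Let $F$ be $L$-regular, fix $(y,\mu)$, and let $\nu$ be the empirical measure of $N$ independent samples from $\mu$. There is a small variable $e_F\in[0,C]$ such that $|\langle DF(y,\mu),\nu\rangle|\le e_F$ and, for all $y'$,

$$|F(y',\nu)-F(y,\mu)|\le C|y'-y|+e_F,\tag{9}$$

$$\big|F(y',\nu)-F(y,\mu)-\partial F(y,\mu)(y'-y)-\langle DF(y,\mu),\nu\rangle\big|\le C\big(|y'-y|^2+e_F^2\big).\tag{10}$$

The constants depend only on $L$ and $m$. The same holds if one sample is frozen at an arbitrary value.

*Proof.* For $0<s\le1$ and a unit vector $v$, (3) gives

$$DF(y,\nu)(x)=\frac{F(y,(1-s)\nu+s\delta_x)-F(y,\nu)}s+O(s),\qquad \partial F(y,\nu)v=\frac{F(y+sv,\nu)-F(y,\nu)}s+O(s).\tag{11}$$

Take two points at distance $s$. Write (11) at one of them and expand the values of $F$ around the other. This shows that $\partial F$ and $DF(\cdot)(x)$ are Lipschitz, uniformly in $x$.

Now suppress $y$. Let $x_1,\dots,x_N$ be the sample and $x'$ an independent copy of $x_1$. We bound the bias as in [6]. With $\nu_s=\mu+s(\nu-\mu)$,

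$$\mathbb EF(\nu)-F(\mu)=\int_0^1\mathbb E\big[DF(\nu_s)(x_1)-DF(\nu_s)(x')\big]ds=O(1/N).\tag{12}$$

Indeed, exchanging $x_1$ and $x'$ in the first term changes $\nu_s$ by at most $2/N$.

The functions $\nu\mapsto F((1-\varepsilon)\nu+\varepsilon\delta_x)$ are $2L$-regular. Applying (12) to each term of (11) with $s=\varepsilon$ shows that $DF(\nu)(x)$ and $\partial F(\nu)$ have bias $O(\varepsilon)$. By (7), the differences

$$F(\nu)-F(\mu),\qquad\partial F(\nu)-\partial F(\mu),\qquad DF(\nu)(x)-DF(\mu)(x)$$

are therefore small, uniformly in $x$. So is $\langle DF(\mu),\nu\rangle$.

Let $\mathcal R(\nu)=F(\nu)-F(\mu)-\langle DF(\mu),\nu\rangle$. If $\nu'$ is $\nu$ with $x_j$ replaced by $x'$, then

$$N\big(\mathcal R(\nu)-\mathcal R(\nu')\big)=\big[DF(\nu')-DF(\mu)\big](x_j)-\big[DF(\nu)-DF(\mu)\big](x')+O(1/N).$$

Since $x_j$ is independent of $\nu'$ and $x'$ is independent of $\nu$, the right side is small. Then (7) and (12) give $\|\mathcal R(\nu)\|_p\le Cp/N$. Hence

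$$e_F=|F(\nu)-F(\mu)|+|\partial F(\nu)-\partial F(\mu)|+|\langle DF(\mu),\nu\rangle|+|\mathcal R(\nu)|^{1/2}$$

is small. Expanding $F(y',\nu)$ around $(y,\nu)$ gives (9) and (10). Changing one sample changes $e_F$ by at most $C\varepsilon$, which proves the last assertion. ∎

## 4. Linearising the system

Put $P_\omega=\alpha_\omega^{\otimes N}$, $P=P_0(d\omega)P_\omega$, $M^i=M(\xi^i)$ and $\pi^i=\pi(\xi^i)$. All measures in this section are equivalent to $P_0\otimes(\alpha^0)^{\otimes N}$. We use jointly measurable versions of stochastic integrals on this product space. Integrals against $M^i$ can then be computed with $\omega$ frozen.

Call $u=(u^i_{t,z})$ **admissible** if it is predictable and bounded, and $1+u^i_{t,z}$ is bounded away from zero for $z\in J$. Let $H[u]$ be the stochastic exponential of $\sum_i\int u^i\,dM^i$, and put $Q[u]=H_T[u]P$.

The process $H[u]$ is a mean-one martingale under almost every $P_\omega$. So under $Q[u]$, the variable $\omega$ has law $P_0$ and the conditional law is $Q[u]_\omega=H_T[u]P_\omega$. By Girsanov's theorem, $B^0$ and $\mathsf N^0$ remain a Brownian motion and a Poisson measure in the joint filtration.

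The next lemma is an $L^p$ version of the relative entropy argument of [15].

**Lemma 4.** Let $u$ be admissible, and let $d\eta_t=f_t\,dt+g_t\,dB^0_t$ with $\eta_0=0$. Suppose that

$$|u^i_{t,z}|\le C(|\eta_t|+e^i_{t,z}),\qquad |f_t|+|g_t|\le C(|\eta_t|+e^0_t),$$

where $e^i_{t,z}$ and $e^0_t$ are nonnegative, bounded, predictable and uniformly small under $P$. Then, with $Q=Q[u]$, for every $p$ and every $e$ that is small under $P$,

$$\sup_t\|\eta_t\|_{L^p(Q)}+\|e\|_{L^p(Q)}\le C_p\varepsilon,\qquad\|\log^+H_T[u]\|_{L^p(Q)}\le C_p.$$

*Proof.* Let $V_t=\sum_i\int_0^t(u^i)^2d\pi^i$. The process $H_t^2e^{-V_t}$ is a nonnegative $P$-local martingale, so its mean is at most one. If $G\ge0$ is measurable at time $t$ and $\mathbb E_Pe^G\le2$, Cauchy–Schwarz gives

$$\mathbb E_Qe^{(G-V_t)/2}=\mathbb E_P\big[H_te^{-V_t/2}e^{G/2}\big]\le\sqrt2.$$

Taking all norms under $Q$, it follows that $\|G\|_p\le\|V_t\|_p+C_p$. For a small $e$ measurable at time $t$ we may take $G=cNe^2$ with a suitable $c>0$. Hence

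$$N\|e\|_{2p}^2\le C_p(1+\|V_t\|_p).\tag{13}$$

The hypotheses, (13), and the Minkowski and Burkholder–Davis–Gundy (BDG) inequalities show that the bounded function $\psi(t)=\|V_t\|_p+N\|\eta_t\|_{2p}^2$ satisfies $\psi(t)\le C_p\int_0^t(1+\psi(s))ds$. So $\psi\le C_p$, and the first claim follows from (13). The second follows from $\mathbb E_Q\exp(\log H_T-V_T)\le1$. ∎

Define

$$v^i=\frac1N\sum_{j=1}^Nk(\xi^i,\xi^j),\qquad \tilde v^i=\max\{-\tfrac12,\min\{v^i,\tfrac12\}\},\qquad\tilde H=H_T[\tilde v],\qquad\tilde Q=Q[\tilde v].$$

**Lemma 5.** For every $p$, $\|\log^+\tilde H\|_{L^p(\tilde Q)}\le C_p$. Moreover,

$$\sup_A|Q^N_\omega(A)-\tilde Q_\omega(A)|\le\Lambda'_N\varepsilon+\Xi_N,$$

where the supremum is over all events, $\sup_N\mathbb E(\Lambda_N')^p<\infty$ for all $p$, and $\Xi_N$ is as in Theorem 2.

*Proof.* Apply Lemma 3 conditionally on $\omega$, at $(Y_{t-},\mu_{t-})$, to the sample $(X^j_{t-})$. Let $e^0_t$ be the sum of $e_F$ over the components $F$ of $b_0$ and $\sigma_0$. Let $e^i_{t,z}=e_F$ for $F=\theta(X^i_{t-},\cdot,\cdot,z)$; here we also condition on $\xi^i$. These variables are uniformly small under $P$.

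Put $\bar h=N^{-1}\sum_jh(\xi^j)$. Averaging (4) shows that Lemma 4 applies to $\tilde v$ with $\eta=\bar h$. This proves the first claim.

*Freezing the jumps of the factor.* Let $Y^N$ solve (2) with its jump term replaced by the jump term of $Y$. Put

$$u^i_{t,z}=\frac{\theta(X^i_{t-},Y^N_{t-},\mu^N_{t-},z)-\theta(X^i_{t-},Y_{t-},\mu_{t-},z)}{\vartheta_{t,z}(\xi^i)},\qquad Q=Q[u].$$

The process $\eta=Y^N-Y$ is continuous, and by (9), Lemma 4 applies to $(u,\eta)$.

The same construction with $U$ in place of $Y^N$ gives $Q^N$. Let $\mathcal M$ be the event that $\mathsf N^0$ has an atom $(t,z,v)$ accepted by exactly one of the thresholds $\lambda_0(Y^N_{t-},\mu^N_{t-},z)$ and $\lambda_0(Y_{t-},\mu_{t-},z)$. Outside $\mathcal M$ we have $U=Y^N$, so the two densities agree there. Thus

$$\sup_A|Q^N_\omega(A)-Q_\omega(A)|\le Q_\omega(\mathcal M)=:\Xi_N.$$

By compensation, (9) applied to $\lambda_0$, and Lemma 4,

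$$\mathbb E\,\Xi_N\le\mathbb E_Q\iint\big|\lambda_0(Y^N_t,\mu^N_t,z)-\lambda_0(Y_t,\mu_t,z)\big|\gamma_0(dz)dt\le C\varepsilon.$$

If $\lambda_0$ does not depend on $(y,\nu)$, then $\mathcal M$ is empty.

*Comparing $Q$ with $\tilde Q$.* By (4) and (10), $\zeta=\eta-\bar h$ has drift $\partial b_0\,\zeta$ and diffusion coefficients $\partial\sigma_0^l\,\zeta$, up to errors bounded by $C(|\eta|^2+(e^0)^2)$. Lemma 4, BDG and Gronwall's lemma give $\sup_t\|\zeta_t\|_{L^p(Q)}\le C_p/N$. By (10) again,

$$|u^i-v^i|\le C\big(|\zeta|+|\eta|^2+(e^i)^2\big).$$

Also $|v^i-\tilde v^i|\le2|v^i|^2$. Hence $\|u^i_{t,z}-\tilde v^i_{t,z}\|_{L^p(Q)}\le C_p/N$, uniformly in $i,t,z$.

Girsanov's formula and the inequality $x\log(x/y)-x+y\le(x-y)^2/y$ give

$$\mathrm{Ent}(Q_\omega\mid\tilde Q_\omega)\le2\,\mathbb E_{Q_\omega}\sum_i\int(u^i-\tilde v^i)^2d\pi^i.$$

By Jensen's inequality, the right side has $L^p(P_0)$ norm at most $C_p/N$. Pinsker's inequality completes the proof. ∎

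## 5. Expansion of the likelihood

Write $A=A_\omega$, and define the symmetric kernel

$$K(\xi,\xi')=a(\xi,\xi')+a(\xi',\xi)-\int a(\xi'',\xi)\,a(\xi'',\xi')\,\alpha_\omega(d\xi'').$$

As operators, $I-K=(I-A)(I-A^*)$.

**Lemma 6.** There are an absolute constant $\kappa\ge1$ and a variable $\Theta(\omega)$ with all moments finite such that the following holds for almost every $\omega$. The operator $I-A$ is invertible, $K$ is centred in each argument, and

$$\log\tilde H=\frac1N\sum_{i<j}K(\xi^i,\xi^j)-c+R,\qquad c=\tfrac12\|a\|_2^2,$$

where $c\le\Theta$, $\|K\|_{L^p(\alpha_\omega^{\otimes2})}\le\Theta p^\kappa$ and $\|R\|_{L^p(P_\omega)}\le\Theta p^\kappa\varepsilon$ for all $p\ge2$.

*Proof.* **The response $h$.** Let $\Phi_t$ be the fundamental matrix of (4). It depends only on $\omega$, and $\Phi_*=\lceil\sup_t(|\Phi_t|+|\Phi_t^{-1}|)\rceil$ has all moments. Variation of constants gives

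$$h_t=\Phi_t\int_0^t\Phi_s^{-1}\Big(Db_0-\sum_l\partial\sigma_0^l\,D\sigma^l_0\Big)(X_{s-})\,ds+\Phi_tI_t,\qquad I_t=\sum_l\int_0^t\Phi_s^{-1}D\sigma_0^l(X_{s-})\,dB^{0,l}_s.$$

Both integrands have $\alpha_\omega$-mean zero. Let $G(\omega)$ be bounded, and let $G_s$ be its martingale in the common filtration; it is also a $P$-martingale. Writing $f$ for the integrand of $I$, we get $\mathbb E_P[GI_t]=\mathbb E_P\int_0^tf_s\,d\langle G,B^0\rangle_s=0$, because the bracket depends only on $\omega$. Hence $\alpha_\omega(h_t)=0$. So $k$ is centred in its second argument, and $a$ and $K$ are centred in both.

If we stop $I$ when $|\Phi^{-1}|$ first exceeds an integer $l$, its bracket is at most $Cl^2$. Thus $\mathbb E_P[1_{\{\Phi_*=l\}}e^{I_*/l}]\le C$, where $I_*=\sup_t|I_t|$. It follows that $\Psi=\Phi_*^{-2}\alpha_\omega(e^{I_*/\Phi_*})$ has finite mean. With $s=\log(e+\Phi_*^2\Psi)$, Jensen's inequality gives $\alpha_\omega(e^{I_*/(s\Phi_*)})\le e$. Consequently

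$$|k_{t,z}(\xi,\xi')|\le k_*(\xi'):=C\big(1+\sup_t|h_t(\xi')|\big),\qquad\|k_*\|_{L^p(\alpha_\omega)}\le\Theta_0\,p,\tag{14}$$

where $\Theta_0(\omega)\ge1$ has all moments.

**Invertibility.** Fix $\omega$, and let $\Pi_t$ be conditional expectation under $\alpha_\omega$ given the past up to time $t$. By stochastic Fubini, $A^*g(\xi)=\int\langle k_{s,z}(\xi,\cdot),\Pi_sg\rangle\,dM(\xi)$. Therefore

$$\|\Pi_tA^*g\|_2^2\le C\Theta_0^2\int_0^t\|\Pi_sg\|_2^2\,ds.$$

Iterating gives $\|A^j\|^2\le(C\Theta_0^2T)^j/j!$, so the Neumann series converges.

**Expansion.** Write $G=O_*(s)$ if $\|G\|_{L^p(P_\omega)}\le C(\Theta_0p)^\kappa s$ for all $p\ge2$, with an absolute exponent $\kappa$. By Hölder's inequality, such bounds can be multiplied. We claim that

$$f^i_{t,z}=O_*(s)\text{ uniformly in }i,t,z\quad\Longrightarrow\quad\sum_i\int f^i\,dM^i=O_*(s\sqrt N).\tag{15}$$

The BDG inequality holds with constant $Cp$ [10, Chapter VII], so it suffices to bound each quadratic variation in $L^{p/2}$. The Brownian part is immediate. If $\mathsf N^i$ has $n_i$ atoms, then $\|n_i\|_p\le Cp$ and $\int f^2d\mathsf N^i\le n_i(\int|f|^{2p}d\mathsf N^i)^{1/p}$. Hölder's inequality and compensation give $\|\int f^2d\mathsf N^i\|_{p/2}\le Cp\sup_{t,z}\|f_{t,z}\|_{2p}^2$. This proves (15).

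Let $\mathring v^i=N^{-1}\sum_{j\ne i}k(\xi^i,\xi^j)$. Conditioning on $\xi^i$ and using (8) and (14), we get $\mathring v^i=O_*(\varepsilon)$ and $v^i-\mathring v^i=O_*(\varepsilon^2)$. Expand $\log(1+\tilde v^i)$ in the stochastic exponential and use $|v-\tilde v|\le2v^2$. This gives

$$\log\tilde H=\sum_i\Big[\int(v^i+r_1^i)\,dM^i-\frac12\int\big((v^i)^2+r_2^i\big)d\pi^i\Big],$$

with predictable $|r^i_1|\le C|v^i|^2$ and $|r^i_2|\le C|v^i|^3$. By (15),

$$\log\tilde H=\frac1N\sum_{i\ne j}a(\xi^i,\xi^j)-\frac1{2N^2}\sum_i\sum_{j,l\ne i}q(\xi^i;\xi^j,\xi^l)+O_*(\varepsilon),$$

where $q(\xi;\xi',\xi'')=\int k(\xi,\xi')k(\xi,\xi'')\,d\pi(\xi)$.

By the Itô isometry, the mean of $q$ over its first argument is $\bar q(\xi',\xi'')=\int a(\xi,\xi')a(\xi,\xi'')\alpha_\omega(d\xi)$. The difference $q-\bar q$ is centred in all three arguments. So (8) gives

$$\frac1{N^2}\sum_{i,j,l\text{ distinct}}q(\xi^i;\xi^j,\xi^l)=\frac1N\sum_{j\ne l}\bar q(\xi^j,\xi^l)+O_*(\varepsilon).$$

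The remaining sum $N^{-2}\sum_{i\ne j}q(\xi^i;\xi^j,\xi^j)$ has mean $(1-1/N)\|a\|_2^2$. Resampling one coordinate changes it by $O_*(1/N)$, so by (7) it equals $\|a\|^2_2+O_*(\varepsilon)$. This proves the expansion. Finally, $a$ and $K$ are $O_*(1)$ by (14) and the proof of (15). Take $\Theta=C\Theta_0^\kappa$. ∎

## 6. Berry–Esseen under a quadratic tilt

In this section $(E,\alpha)$ is any probability space, $P=\alpha^{\otimes N}$, and $\mathbb E$ is expectation under $P$. Put $S(g)=\varepsilon\sum_ig(\xi^i)$.

**Proposition 7.** Fix $\kappa\ge1$ and $n\ge1$, and let $q=80(\kappa+1)^2$. Let $K$ be a symmetric kernel, centred in each argument. Let $Q=HP$ be a probability measure with

$$\log H=\mathcal U-c+R,\qquad\mathcal U=\frac1N\sum_{i<j}K(\xi^i,\xi^j).$$

Suppose that, for some $\Lambda\ge2$ and all $p\ge2$,

$$|c|\le\Lambda,\quad\|K\|_p\le\Lambda p^\kappa,\quad\|R\|_{L^p(P)}\le\Lambda p^\kappa\varepsilon,\quad\|\log^+H\|_{L^q(Q)}\le\Lambda,\quad I-K\ge\Lambda^{-1}I.$$

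Let $\varphi\in L^2(\alpha;\mathbb R^n)$ be centred with identity covariance. Put

$$\Sigma(\varphi)_{ll'}=\langle\varphi_l,(I-K)^{-1}\varphi_{l'}\rangle,\qquad\ell_N=\alpha\big(|\varphi|^2\min\{1,\varepsilon|\varphi|\}\big).$$

Then, with $C=C(\kappa,n)$,

$$d_c\big(\mathrm{Law}_QS(\varphi),\mathcal N(0,\Sigma(\varphi))\big)\le\Lambda^C\ell_N.\tag{16}$$

If $n=1$, $|h|\le1$ and $h$ is $s$-Lipschitz, then

$$\Big|\mathbb E_Qh(S(\varphi))-\int h\,d\mathcal N(0,\Sigma(\varphi))\Big|\le\Lambda^C\varepsilon\big(1+s\|\varphi\|_3^3\big).\tag{17}$$

*Proof.* Write $x\lesssim y$, or $x=O(y)$, if $|x|\le\Lambda^Cy$. Since $\alpha(|\varphi|^21_{\{|\varphi|>1/2\}})\ge3/4$, we have $\ell_N\ge3\varepsilon/8$. We may therefore assume $N\ge\Lambda^{C_0}$ for any fixed $C_0$, because both claims are trivial otherwise.

**Step 1: bounded weights.** Call $F$ *tame* if $\|F\|_{L^p(P)}\lesssim p^{\kappa+1}$ for all $p\ge2$. For such $F$ and a suitable $C$, the variable $G=(|F|/\Lambda^C)^{1/(\kappa+1)}$ satisfies $\mathbb E_Qe^{G-\log H}=\mathbb Ee^G\le2$. Thus $\|G\|_{L^q(Q)}\le\Lambda+C$, that is,

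$$\|F\|_{L^{80(\kappa+1)}(Q)}\lesssim1.\tag{18}$$

Let $\Delta=N^{-1}\sum_{j\ge2}K(\xi^1,\xi^j)$. By (8) and the hypotheses, $\mathcal U-c$, $\sqrt N\Delta$ and $\sqrt NR$ are tame. Put

$$x=N^{1/(8(\kappa+1))},\qquad w=e^{\min\{\mathcal U-c,\,x\}},\qquad w'=e^{\min\{\mathcal U-\Delta-c,\,x\}}.$$

The weight $w$ is symmetric, and $w'$ does not depend on $\xi^1$. Define the events

$$\mathcal B=\{|R|+|\Delta|>1\},\qquad\mathcal C=\{|\mathcal U-c|+|\Delta|>x\}.$$

Tameness and $N\ge\Lambda^{C_0}$ give $P(\mathcal B)\le2e^{-x^2}$, so $e^xP(\mathcal B)^{1/2}\lesssim N^{-10}$. By (18), $Q(\mathcal B)\lesssim\varepsilon$ and $Q(\mathcal C)\lesssim N^{-10}$.

Outside $\mathcal B$ we have $w,w'\le eH$ and $w\le ew'$. Everywhere, $w,w'\le e^x$. Hence the measure $\bar P=(w+w')P$ satisfies, for $F\ge0$,

$$\bar P(F)\lesssim\min\{\mathbb E_QF,\ \mathbb E[w'F]\}+N^{-10}\|F\|_{L^2(P)}.\tag{19}$$

In particular, $\bar P(\mathcal C)\lesssim N^{-10}$, and $\|F\|_{L^6(\bar P)}\lesssim1$ for tame $F$.

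Outside $\mathcal B\cup\mathcal C$, both weights differ from $H$ by at most $CH(|R|+|\Delta|)$. With (18) and (19), this gives

$$\mathbb E|w-H|+\mathbb E|w'-H|\lesssim\varepsilon.\tag{20}$$

Taylor's formula gives

$$|w-w'|\le(w+w')|\Delta|,\qquad|w-w'-w'\Delta|\le(w+w')\big(\Delta^2+2|\Delta|1_{\mathcal C}\big).\tag{21}$$

Divide both weights by $\mathbb Ew'=1+O(\varepsilon)$, which we may assume lies in $[\frac12,2]$. This preserves (19)–(21). Now $P'=w'P$ is a probability measure, with expectation $\mathbb E'$. Under $P'$, the variable $\xi^1$ has law $\alpha$ and is independent of the other coordinates.

**Step 2: a Stein identity.** Assume for now that $b:=\|\varphi\|_3<\infty$, and put $\ell=\varepsilon b^3\ge\varepsilon$. Both $\Sigma(\varphi)$ and its inverse are $O(1)$. Replacing $\varphi$ by $\Sigma(\varphi)^{-1/2}\varphi$, we may assume in Steps 2 and 3 that

$$\Sigma(\varphi)=I,\qquad\|\varphi\|_2\lesssim1,\qquad\|\varphi\|_3\lesssim b.$$

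Let $g=(I-K)^{-1}\varphi$ and $\psi=Kg$, so that $g=\varphi+\psi$. These functions are centred, and $\alpha(g\varphi^\top)=I$. Since $\|\psi\|_p\le\|K\|_p\|g\|_2\lesssim p^\kappa$, we have $\|g\|_3\lesssim b$, and $S(\psi)$ is tame.

Write $S'$ for the sum $S$ without its first term, $W=S(\varphi)$, $W'=S'(\varphi)$, and $g_1=g(\xi^1)$, and similarly for other functions. For $f\in C_b^2(\mathbb R^n)$ put

$$\mathfrak m(f)=\|f\|_\infty+\frac{\|\nabla f\|_\infty}N+\sup_y\|\nabla f(W'+y)\|_{L^2(P')}+\sup_y\big|\mathbb E'\nabla^2f(W'+y)\big|.$$

We claim that

$$\big|\mathbb E\big[w\big(\nabla f(W)-Wf(W)\big)\big]\big|\lesssim\ell\,\mathfrak m(f).\tag{22}$$

Write $\mathfrak m=\mathfrak m(f)$. By symmetry,

$$\mathbb E[wS(g)f(W)]=\sqrt N\,\mathbb E[w\,g_1f(W)]=T_1+T_2+T_3,$$

where the three terms correspond to $w=w'+w'\Delta+(w-w'-w'\Delta)$.

For $T_1$, let $\bar f(y)=\mathbb E'f(W'+y)$, so that $|\nabla^2\bar f|\le\mathfrak m$. Independence and Taylor's formula give

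$$T_1=\sqrt N\,\alpha\big(g\,\bar f(\varepsilon\varphi)\big)=\nabla\bar f(0)+O(\ell\mathfrak m).$$

For $T_3$, (19), (21) and Hölder's inequality give

$$|T_3|\le\sqrt N\,\mathfrak m\,\|g_1\|_{L^{3/2}(\bar P)}\big\|\Delta^2+2|\Delta|1_{\mathcal C}\big\|_{L^3(\bar P)}\lesssim\varepsilon b\,\mathfrak m.$$

For $T_2$, note that

$$\mathbb E'\big[|f(W)-f(W')|^2\,\big|\,\xi^1\big]^{1/2}\le\varepsilon|\varphi_1|\,\mathfrak m.\tag{23}$$

So replacing $W$ by $W'$ in $T_2$ costs at most $\mathfrak m\|g\|_3\|\varphi\|_3\|\Delta\|_{L^3(P')}\lesssim\ell\mathfrak m$. Integrating out $\xi^1$ then gives

$$T_2=\mathbb E'[S'(\psi)f(W')]+O(\ell\mathfrak m).$$

The difference $\mathbb E[wS(\psi)f(W)]-\mathbb E'[S'(\psi)f(W')]$ equals

$$\mathbb E[(w-w')S(\psi)f(W)]+\varepsilon\,\mathbb E'[\psi_1f(W)]+\mathbb E'\big[S'(\psi)(f(W)-f(W'))\big].$$

This is $O(\varepsilon\mathfrak m)$ by tameness, (21) and (23). Since $S(g)-S(\psi)=W$, we have shown that

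$$\mathbb E[wWf(W)]=\nabla\bar f(0)+O(\ell\mathfrak m).$$

Finally,

$$\mathbb E[w\nabla f(W)]-\nabla\bar f(0)=\mathbb E[(w-w')\nabla f(W)]+\alpha\big(\nabla\bar f(\varepsilon\varphi)-\nabla\bar f(0)\big)=O(\varepsilon\mathfrak m).$$

For the first term we used (21) and the bound $\|\nabla f(W)\|_{L^2(\bar P)}\lesssim\mathfrak m$, which follows from (19). This proves (22).

For $n=1$ and an $s$-Lipschitz $h$, which we may take smooth, the equation $f'(y)-yf(y)=h(y)-\int h\,d\mathcal N(0,1)$ has a solution with $f,f',f''$ bounded by $2s$ [7, Lemma 2.4]. So (20) and (22) prove (17).

**Step 3: convex sets.** We follow the smoothing scheme of Götze [12]. Let $\gamma_n$ be the standard Gaussian measure, with density $\phi$, and let

$$T_sh(y)=\int h\big(e^{-s}y+\sqrt{1-e^{-2s}}\,z\big)\phi(z)\,dz.$$

We use two standard facts (see [12]), with constants depending only on $n$. For convex $A$, we have $\gamma_n\{\mathrm{dist}(\cdot,\partial A)\le\tau\}\le C\tau$. For every probability measure $\nu$ and $0<t\le1$,

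$$d_c(\nu,\gamma_n)\le C\sup_{A\text{ convex}}|\nu(T_t1_A)-\gamma_n(A)|+C\sqrt t.\tag{24}$$

Let $\delta=d_c(\mathrm{Law}_{P'}W',\gamma_n)$. Fix a convex $A$, and put $h=1_A$ and $\rho_s=\sqrt{e^{2s}-1}$. Then

$$\nabla^jT_sh(y)=(-\rho_s)^{-j}\int h\big(e^{-s}(y+\rho_sz)\big)\nabla^j\phi(z)\,dz.\tag{25}$$

For $Z\sim\gamma_n$ we have $\mathbb ET_sh(Z+y)=\mathbb Eh(Z+e^{-s}y)$, whose $j$-th derivative in $y$ is at most $Ce^{-js}$. Comparing $W'$ with $Z$ inside (25) gives

$$\sup_y|\mathbb E'\nabla^jT_sh(W'+y)|\le C\big(e^{-js}+\delta\rho_s^{-j}\big),\qquad j=1,2,3.\tag{26}$$

Since $\int\nabla^2\phi=0$, we may subtract $h(e^{-s}y)$ inside (25) when $j=2$. The integrand then vanishes unless $y$ is within $\rho_s|z|$ of the boundary of $e^sA$. Such a neighbourhood is a difference of two nested convex sets. So each of its translates contains $W'$ with $P'$-probability at most $C\rho_s|z|+2\delta$. Minkowski's inequality gives

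$$\sup_y\|\nabla^2T_sh(W'+y)\|_{L^2(P')}\le C\rho_s^{-2}(\rho_s+\delta)^{1/2}\le C\big(\rho_s^{-3/2}+\delta\rho_s^{-5/2}\big).\tag{27}$$

For $1/N\le t\le1$, the function $u=-\int_t^\infty(T_sh-\gamma_n(A))\,ds$ solves

$$\sum_l\big(\partial_l^2u-y_l\partial_lu\big)=T_th-\gamma_n(A).$$

By (25), $\|\nabla u\|_\infty\le C$ and $\|\nabla^2u\|_\infty\le CN$. Integrating (26) and (27) in $s$ then gives $\mathfrak m(\partial_lu)\le C(1+\delta/\sqrt t)$. So (22) yields

$$\big|\mathbb E\big[w\big(T_th(W)-\gamma_n(A)\big)\big]\big|\lesssim\ell\big(1+\delta/\sqrt t\big).$$

Replace $w$ by $w'$ using (20), and then $W$ by $W'$ using (26) with $j=1$. The cost is $O(\varepsilon(1+\delta/\sqrt t))$. By (24), there is $B=\Lambda^C\ge1$ such that

$$\delta\le B\big(\sqrt t+\ell+\ell\delta/\sqrt t\big).$$

If $2B\ell\le1$, choose $\sqrt t=2B\ell$ to obtain $\delta\lesssim\ell$. Otherwise this bound is trivial.

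Under $P'$, $W$ is the sum of the independent variables $W'$ and $\varepsilon\varphi_1$. Its convex distance from $\gamma_n$ is therefore at most $\delta+C\varepsilon\|\varphi\|_1$. Together with (20), this proves (16) with $\ell$ in place of $\ell_N$.

**Step 4: two moments.** Return to a centred $\varphi\in L^2$ with identity covariance. We may assume $\ell_N\le1/4$. Put

$$\chi=1_{\{|\varphi|>\sqrt N\}},\qquad r=\varphi\chi-\alpha(\varphi\chi),\qquad\varphi^\circ=\varphi-r.$$

Each of $\|r\|_2^2$, $N\alpha(\chi)$ and $\sqrt N|\alpha(\varphi\chi)|$ is at most $\alpha(|\varphi|^2\chi)\le\ell_N$. The covariance of $\varphi^\circ$ has eigenvalues in $[\frac14,\frac94]$, and $\varepsilon\|\varphi^\circ\|_3^3\le8\ell_N$. So Step 3, applied after standardising $\varphi^\circ$, gives

$$d_c\big(\mathrm{Law}_QS(\varphi^\circ),\mathcal N(0,\Sigma(\varphi^\circ))\big)\lesssim\ell_N.$$

We have $S(\varphi)=S(\varphi^\circ)-\sqrt N\alpha(\varphi\chi)$ unless some $\chi(\xi^i)$ equals one. By (19) and (20), this exceptional event has $Q$-probability at most

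$$\mathbb E|w-H|+N\,\mathbb E[w\chi_1]\lesssim\varepsilon+N\alpha(\chi)\lesssim\ell_N.$$

It remains to compare the covariances. Write $(I-K)^{-1}\varphi=\varphi+\psi$ as in Step 2. The part of $\Sigma(\varphi)-\Sigma(\varphi^\circ)$ that is quadratic in $r$ is $O(\ell_N)$. Each cross term is bounded by

$$\alpha\big(|\varphi+\psi|\,|\varphi|\chi\big)\le\ell_N+\|\psi\|_4\,\ell_N^{1/2}(\ell_N/N)^{1/4}\lesssim\ell_N.$$

Since $\Sigma(\varphi)^{-1}=O(1)$, the laws $\mathcal N(-\sqrt N\alpha(\varphi\chi),\Sigma(\varphi^\circ))$ and $\mathcal N(0,\Sigma(\varphi))$ are within $O(\ell_N)$ in total variation. This proves (16). ∎

## 7. Proof of Theorem 2

Take $\kappa$ from Lemma 6 and $q$ from Proposition 7, and put

$$\Lambda^0_N=2+\Theta+\|\log^+\tilde H\|_{L^q(\tilde Q_\omega)},\qquad\Lambda_\infty=\liminf_N\Lambda^0_N.$$

By Lemmas 5 and 6, every moment of $\Lambda_N^0$ is bounded in $N$. By Fatou's lemma, $\Lambda_\infty$ has all moments.

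For almost every $\omega$, the operator $I-K=(I-A)(I-A^*)$ is positive and invertible. So Proposition 7 applies to $\tilde Q_\omega$ with $\Lambda=\Lambda_N^0+\|(I-K)^{-1}\|$. Its covariance agrees with $\Sigma_\omega$, because $(I-K)^{-1}=(I-A^*)^{-1}(I-A)^{-1}$.

We still need moments of $\|(I-K)^{-1}\|$. The Neumann series bound is too weak for this, so we use entropy. Fix $\omega$ and a subsequence along which $\Lambda^0_N\to\Lambda_\infty<\infty$. Let $g\in L^2(\alpha_\omega)$ be centred with norm one, and put $s=\langle g,(I-K)^{-1}g\rangle$.

Along the subsequence, $S(g)$ converges in law to $\mathcal N(0,s)$ under $\tilde Q_\omega$, by Proposition 7. Under $P_\omega$ it converges to $\mathcal N(0,1)$. Relative entropy decreases under measurable maps and is jointly lower semicontinuous. Therefore

$$\tfrac12(s-1-\log s)\le\liminf\mathrm{Ent}(\tilde Q_\omega\mid P_\omega)\le\Lambda_\infty,$$

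where the lower limit is along the subsequence. Since $\log s\le s/2$, we get $s\le4\Lambda_\infty+2$. As $K$ annihilates constants, it follows that

$$\|(I-K)^{-1}\|\le4\Lambda_\infty+2.$$

Proposition 7 therefore applies for every $N$ with $\Lambda=\Lambda^0_N+4\Lambda_\infty+2$. The exceptional set of $\omega$ does not depend on $\varphi$.

Apply (16) to $\hat\varphi$, regarded as taking values in the range of the covariance of $\bar\varphi$. If that range is $\{0\}$, both laws in (5) are $\delta_0$. Convex distance is invariant under linear isomorphisms, so Lemma 5 gives (5) with

$$\Lambda_N=3\big(\Lambda^0_N+4\Lambda_\infty+2\big)^C+2\Lambda_N'.$$

For (6), let $|\varphi|\le1$ and $s=\|\bar\varphi\|_2$, which we may assume is positive. Then $s\|\hat\varphi\|_3^3\le2$. Apply (17) to $y\mapsto h(sy)$, where $h$ is $1$-Lipschitz and bounded by one, and use Lemma 5 again. ∎
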